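\documentclass{amsproc}

\theoremstyle{plain}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Winding numbers and discontinuous multiplication]{A winding number proof
that multiplication is discontinuous in the Hawaiian earring group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fabel's theorem that the fundamental group of the
Hawaiian earring, topologized as a quotient of the loop space, has discontinuous
multiplication, and that the square of the quotient map is not a quotient map.
A sum of winding numbers defines a clopen neighborhood of the identity which
contains the square of no neighborhood of the identity. The only algebraic
topology required is path lifting for the circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(X,p)$ be the space of loops in $X$ based at $p$, with the compact open
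topology, and let $q:L(X,p)\rightarrow \pi_{1}(X,p)$ send a loop to its path
homotopy class. As in \cite{Biss}, call a set $U\subset \pi_{1}(X,p)$ open when
$q^{-1}(U)$ is open.

For locally path connected, semilocally simply connected $X$ this topology is
discrete \cite{Calcut}, but in general it need not be a group topology. Fabel
\cite{Fabel} proved that multiplication is discontinuous when $X$ is the
Hawaiian earring $HE$. Other examples were found by Brazas \cite{Brazas} and by
Fabel \cite{Fabel2}.

The proof in \cite{Fabel} shows that a doubly indexed set of products of powers
of commutators is closed. For this it compares the oscillation numbers of an
arbitrary loop with those of a reduced representative and of a uniform limit.
It also uses the theorem of Morgan and Morrison \cite{MM} that $\pi_{1}(HE,p)$
injects into an inverse limit of free groups.

The present note proves the same result (Theorem \ref{main}) without oscillation
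numbers, reduced words, or the injectivity theorem. We write down one integer
valued function $\Phi$ on the loop space and check that it is locally constant.
Homotopy invariance is then automatic, the zero set of $\Phi$ is open in the
group, and it remains only to evaluate $\Phi$ on the loops
$x_{n}^{k}\ast x_{1}^{n}\ast x_{k}\ast x_{1}^{-n}$, where $x_{j}$ goes once
around the $j$th circle.

The plan of multiplying two doubly indexed families, the first small for large
$n$ and the second small for fixed $n$ and large $k$, comes from \cite{Fabel}.
It also underlies Banakh's work on fans in topological groups \cite{Banakh}, and
the factor $x_{n}^{k}$ is used in \cite{Fabel2} for a different space. Letting
one coordinate decide the condition imposed on another is an idea familiar from
the example of Tatsuuma, Shimomura and Hirai \cite{TSH} on inductive limits of
groups, and counting windings level by level in an infinite cyclic cover is
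classical. Our contribution is the function $\Phi$ and the shorter proof it
yields.

\section{Main result and implications}

For $k\geq 1$ let $X_{k}=\{z\in \mathbb{C}:|1-kz|=1\}$, a circle of diameter
$2/k$ through $p=0$. The \textbf{Hawaiian earring} is the compact set
$HE=\bigcup_{k\geq 1}X_{k}$.

Write $L=L(HE,p)$. Its topology is that of the uniform norm $\Vert \cdot \Vert$.
Let $P\in L$ be the constant loop, let $x_{k}(t)=(1-e^{2\pi it})/k$, and let
$\ast$ denote concatenation. Powers of loops are taken with respect to $\ast$.

Define $\rho_{k}:HE\rightarrow S^{1}$ by $\rho_{k}(z)=1-kz$ on $X_{k}$ and
$\rho_{k}(z)=1$ elsewhere. Let $r:HE\rightarrow HE$ send $X_{1}$ to $p$ and fix
all other points. These maps are continuous by the pasting lemma, and hence
uniformly continuous.

By path lifting, for $f\in L$ there is a unique continuous
$\theta_{k}^{f}:[0,1]\rightarrow \mathbb{R}$ with $\theta_{k}^{f}(0)=0$ and
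$\rho_{k}\circ f=\exp (2\pi i\theta_{k}^{f})$. The integer
$d_{k}(f)=\theta_{k}^{f}(1)$ is the \textbf{winding number} of $f$ around
$X_{k}$. For $k\leq 0$ put $d_{k}=0$.

Call $h_{f}=\theta_{1}^{f}$ the \textbf{height} of $f$. For an integer $n$, the
\textbf{part of $f$ at height $n$} is
\[
f^{[n]}(t)=
\begin{cases}
f(t) & \text{if }h_{f}(t)=n, \\
p & \text{otherwise.}
\end{cases}
\]

Finally define $\Phi :L\rightarrow \mathbb{Z}$ by
\[
\Phi (f)=\sum_{n\geq 2}d_{\,d_{n}(f)}\bigl(f^{[n]}\bigr).
\]
In words, if $f$ winds $k$ times around $X_{n}$, then the $n$th term counts how
often $f$ winds around $X_{k}$ while at height $n$. The next three remarks show
that $\Phi$ is well defined and locally constant.

\begin{remark}
\label{lift} The map $f\mapsto \theta_{k}^{f}$ is continuous for the uniform
norm. In particular $h_{f}$ depends continuously on $f$, and each $d_{k}$ is
locally constant. \textup{(As $g\rightarrow f$, the quotient
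$u=(\rho_{k}\circ g)/(\rho_{k}\circ f)$ tends uniformly to $1$. Once $u$ omits
$-1$, uniqueness of lifts gives
$\theta_{k}^{g}-\theta_{k}^{f}=\frac{1}{2\pi}\operatorname{Arg}u$, with the
principal argument, and this tends uniformly to $0$.)}
\end{remark}

\begin{remark}
\label{part} For each $n$, the rule $f\mapsto f^{[n]}$ is a continuous map
$L\rightarrow L$. \textup{(We claim that
\[
f^{[n]}(t)=\max \{0,\,1-|h_{f}(t)-n|\}\cdot r(f(t)).
\]
If $h_{f}(t)$ is not an integer, then $f(t)\in X_{1}$ and both sides are $p=0$.
If $h_{f}(t)$ is an integer, then $r(f(t))=f(t)$, and the first factor is $1$ or
$0$ according as $h_{f}(t)=n$ or not. This proves the claim. Both factors are
continuous in $t$ and, using Remark \ref{lift}, depend continuously on $f$ in
the uniform norm. The product vanishes at $t=0$ and $t=1$.)}
\end{remark}

\begin{remark}
\label{const} The sum defining $\Phi$ has finitely many nonzero terms, and
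$\Phi$ is locally constant. \textup{(Fix $f$ and an integer $N>\max h_{f}$. For
$g$ near $f$, Remark \ref{lift} gives $\max h_{g}<N$, so $g^{[n]}=P$ for all
$n\geq N$ and those terms vanish. For each of the finitely many remaining $n$,
put $k=d_{n}(f)$. For $g$ near $f$, Remarks \ref{lift} and \ref{part} give
$d_{n}(g)=k$ and $d_{k}(g^{[n]})=d_{k}(f^{[n]})$. So $\Phi (g)=\Phi (f)$.)}
\end{remark}

We can now prove Fabel's theorem.

\begin{theorem}
\label{main} Give $G=\pi_{1}(HE,p)$ the quotient topology determined by
$q:L\rightarrow G$. Then the multiplication $M:G\times G\rightarrow G$ is
discontinuous, so $G$ is not a topological group, and
$q\times q:L\times L\rightarrow G\times G$ is not a quotient map.
\end{theorem}

\begin{proof}
A path homotopy is a path in $L$, so by Remark \ref{const} the value $\Phi (f)$
depends only on the class $[f]$. Thus $U=\{[f]:\Phi (f)=0\}$ has clopen preimage
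$\Phi^{-1}(0)$, and $U$ is a clopen neighborhood of the identity $[P]$.

Let $W$ be any open neighborhood of $[P]$. We find two elements of $W$ whose
product is not in $U$. The set $V=q^{-1}(W)$ is open in $L$ and contains every
inessential loop.

Since $P\in V$ and $X_{n}$ has diameter $2/n$, there is $n\geq 2$ such that $V$
contains every based loop in $X_{n}$. Fix this $n$. The inessential loop
$x_{1}^{n}\ast P\ast x_{1}^{-n}$ lies in $V$, and replacing its middle factor by
$x_{k}$ moves it a distance $2/k$. Hence for some $k>n$ both
\[
a=x_{n}^{k}\qquad \text{and}\qquad b=x_{1}^{n}\ast x_{k}\ast x_{1}^{-n}
\]
lie in $V$.

Let $f=a\ast b$. This loop leaves $X_{1}$ only to run through $x_{n}^{k}$ at
height $0$ and through $x_{k}$ at height $n$. So $f^{[m]}=P$ for every $m\geq 2$
other than $n$, while $f^{[n]}$ is $x_{k}$ preceded and followed by a pause at
$p$. Also $d_{n}(f)=k$, because $n\neq 1,k$. Therefore
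\[
\Phi (f)=d_{k}\bigl(f^{[n]}\bigr)=1.
\]
Thus $[a],[b]\in W$ and $[a][b]\notin U$. As $W$ was arbitrary, $M$ is
discontinuous at $([P],[P])$, and $G$ is not a topological group.

The last assertion follows by a standard argument (see \cite[Section 5]{BF}).
Concatenation $L\times L\rightarrow L$ is continuous, and hence so is
$M\circ (q\times q):(f,g)\mapsto q(f\ast g)$. If $q\times q$ were a quotient
map, $M$ would therefore be continuous, which we have just shown it is not.
\end{proof}

\end{document}
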